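\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FL}{(-\Delta)^{s}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\xiw}{\xi_{\mathrm{w}}}
\newcommand{\xii}{\xi_{\mathrm{i}}}

\begin{document}

\title[Interphases of the two-phase fractional Stefan problem]{On the interphases of the two-phase fractional Stefan problem: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-phase fractional Stefan problem with step data has a selfsimilar solution. Del Teso, Endal and V\'azquez proved that both of its interphases advance into the ice when the initial temperature is larger in modulus on the water side. For the exponent $s=1/2$ they also proved that a mushy region separates the interphases.

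We derive both theorems from one identity, obtained by testing the profile equation with the fractional heat kernel. No regularity theory or boundary estimate is needed, and the mushy region is obtained for every $s\in(0,1)$.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the free boundaries of the {\sc two-phase fractional Stefan problem}
\begin{equation}\label{eq:P}
\partial_t h+\FL\Phi(h)=0\quad\text{in}\quad\R\times(0,\infty),\qquad
\Phi(h)=\max\{h-L,0\}+\min\{h,0\}.
\end{equation}
Here $s\in(0,1)$, $L>0$ is the {\sl latent heat}, $h$ is the {\sl enthalpy} and $u=\Phi(h)$ is the {\sl temperature}. Water and ice are initially in contact at the origin:
\begin{equation}\label{eq:data}
h_0(x)=\begin{cases}L+P_1&\text{if }x\le0,\\ -P_2&\text{if }x>0,\end{cases}
\qquad\text{with}\quad P_1>P_2>0.
\end{equation}
The solution has the form $h=H(\xi)$, $u=U(\xi)$, where $\xi=xt^{-1/(2s)}$. The water $\{H>L\}$ ends at a point $\xiw$, and the ice $\{H<0\}$ begins at a point $\xii$.

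Continuity of the temperature for this model is due to Athanasopoulos and Caffarelli \cite{AC}; see \cite{ACM,KLP} for more general operators. The one-phase selfsimilar solution was studied by del Teso, Endal and V\'azquez \cite{DEV1}, who showed that its enthalpy is continuous, and later by Llorca and V\'azquez \cite{LV}. The two-phase solution was analysed in \cite{DEV2}, which has two main results. Theorem 5.7 there states that $0<\xiw\le\xii<\infty$, and that $H$ is smooth and strictly decreasing between these points. Theorem 5.10 states that $\xiw<\xii$ if $s=1/2$; for other exponents only numerical evidence is given. We know of no other proof of these results.

The hard point in \cite{DEV2} is $\xiw>0$. The authors first study the case $P_1=P_2$ and exclude $\xii=0$ by means of the linear equation. They then split $U$ into the solutions of two exterior problems on a half-line. One is expanded using the Poisson kernel, and the other is bounded below by a boundary estimate from the one-phase theory. Finally, a perturbation of $P_1$ shows that the two leading terms do not cancel.

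We replace all of this by the following observation. A reflection gives $U(\xi)+U(-\xi)\ge0$. If $U(0)$ were zero, the tail of the fractional heat kernel $K_\tau$ would force $(K_\tau*U)(0)\ge c\tau$ for small $\tau$, while the profile equation gives $(K_\tau*U)(0)=o(\tau)$. The same convolution shows that $H$ has no jumps, because a jump away from the origin would destroy the monotonicity of $K_\tau*U$. This makes \cite{AC} unnecessary, and it yields $\xiw<\xii$ for all $s$.

Several ingredients are borrowed. The first argument is a version of the familiar strong maximum principle for $\FL$, written through a semigroup (compare \cite{ST}). From \cite{DEV2} we take the reflection symmetry, the view of a jump of $H$ as a point source, and the monotonicity of $\FL U$ in the mushy region.

\textbf{Organization of the paper.} Section \ref{sec:basic} states the two things we quote, well-posedness and the classical heat kernel bounds, and derives the profile equation. The theorem is stated and proved in Section \ref{sec:main}. Section \ref{sec:comments} contains comments. There we also show that smoothness in the mushy region has to be understood in the interior.

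\section{Basic theory}\label{sec:basic}

We write
\[
\FL\varphi(x)=c_s\,\mathrm{P.V.}\int_\R\frac{\varphi(x)-\varphi(y)}{|x-y|^{1+2s}}\dd y,
\]
with $c_s>0$ chosen so that the Fourier symbol is $|k|^{2s}$.

\subsection{Well-posedness}
A bounded function $h$ is a {\sl very weak solution} of \eqref{eq:P} with datum $h_0$ if
\[
\int_0^\infty\!\!\int_\R\big(h\,\partial_t\psi-\Phi(h)\FL\psi\big)\dd x\dd t+\int_\R h_0\,\psi(\cdot,0)\dd x=0
\quad\text{for all }\psi\in C_{\rm c}^\infty(\R\times[0,\infty)).
\]
The next result holds for every nondecreasing, locally Lipschitz $\Phi$. See \cite[Theorems 1.2 and 1.3]{GMP} and \cite[Theorem A.1]{DEV1}.

\begin{theorem}\label{thm:wp}
Each $h_0\in L^\infty(\R)$ gives rise to exactly one very weak solution, and ordered data give ordered solutions. If $\|h_0(\cdot+y)-h_0\|_{L^1(\R)}\to0$ as $y\to0$, then $h\in C([0,\infty);L^1_{\rm loc}(\R))$.
\end{theorem}

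\subsection{The selfsimilar profile}
We need the following standard consequences.

\begin{lemma}\label{lem:profile}
The solution of \eqref{eq:P}--\eqref{eq:data} is $h(x,t)=H(xt^{-1/(2s)})$, where $H$ is nonincreasing, $H(-\infty)=L+P_1$ and $H(+\infty)=-P_2$. The function $U:=\Phi(H)$ and the finite nonnegative measure $\mu:=-H'$ satisfy
\begin{equation}\label{eq:refl}
U(\xi)+U(-\xi)\ge0\qquad\text{for a.e. }\xi\in\R,
\end{equation}
\begin{equation}\label{eq:profile}
2s\int_\R U\,\FL\varphi\dd\xi=-\int_\R\xi\varphi(\xi)\dd\mu(\xi)\qquad\text{for all }\varphi\in C_{\rm c}^\infty(\R).
\end{equation}
\end{lemma}

\begin{proof}
For $a>0$, the functions
\[
h(ax,a^{2s}t),\qquad h(x+a,t),\qquad L-h(-x,t)
\]
are solutions, the last one because $\Phi(L-h)=-\Phi(h)$. The first has datum $h_0$, and the other two have data below $h_0$. With $H:=h(\cdot,1)$, Theorem \ref{thm:wp} gives in turn selfsimilarity, monotonicity (we fix a monotone representative), and $L-H(-\xi)\le H(\xi)$ a.e. Applying $\Phi$ to this inequality gives \eqref{eq:refl}. The limits of $H$ follow from $h(\cdot,t)\to h_0$ as $t\to0^+$.

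Finally, $\frac{\rm d}{{\rm d}t}\int h\varphi\dd x=-\int u\,\FL\varphi\dd x$. By selfsimilarity, the left side at $t=1$ equals $\frac1{2s}\int H\,(\xi\varphi)'\dd\xi=\frac1{2s}\int\xi\varphi\dd\mu$. This is \eqref{eq:profile}.
\end{proof}

\subsection{The fractional heat kernel}
Let $K_\tau(x)=\tau^{-1/(2s)}K_1(x\tau^{-1/(2s)})$ be the function with Fourier transform $e^{-\tau|k|^{2s}}$. It is a smooth, even probability density, it solves $\partial_\tau K_\tau=-\FL K_\tau$, and
\begin{equation}\label{eq:K}
\begin{gathered}
c(1+|x|)^{-1-2s}\le K_1(x)\le C(1+|x|)^{-1-2s},\\
|K_1'(x)|+|K_1''(x)|\le C(1+|x|)^{-2-2s},\qquad xK_1'(x)<0\quad\text{for }x\ne0.
\end{gathered}
\end{equation}
Indeed, the radial profile $p_N(\rho)$ of the kernel in $\R^N$ at time one is comparable to $(1+\rho)^{-N-2s}$ by \cite{BG}. Subordination to the Gaussian gives $p_N'=-2\pi\rho\,p_{N+2}$ (see \cite{BJ}), and the second line follows.

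\section{The interphase points and the mushy region}\label{sec:main}

In this section $H$, $U$ and $\mu$ are those of Lemma \ref{lem:profile}.

\begin{theorem}\label{thm:main}
Let $s\in(0,1)$, $L>0$ and $P_1>P_2>0$. Then:
\begin{enumerate}[\rm(a)]
\item \textup{(Continuity)} $H$ and $U$ are continuous in $\R$.
\item \textup{(Interphase points)} There is exactly one point $\xiw$ with $H(\xiw)=L$ and exactly one point $\xii$ with $H(\xii)=0$, and
\[
0<\xiw<\xii<+\infty.
\]
Moreover, $H>L$ in $(-\infty,\xiw)$ and $H<0$ in $(\xii,+\infty)$. Hence the free boundaries of $h$ are the curves $x=\xiw t^{1/(2s)}$ and $x=\xii t^{1/(2s)}$.
\item \textup{(Mushy region)} $H$ is strictly decreasing in $[\xiw,\xii]$. In $(\xiw,\xii)$ it is $C^\infty$, with $H'<0$.
\end{enumerate}
\end{theorem}

The proof is based on the smoothed temperature
\[
V(x,\tau):=(K_\tau*U)(x),\qquad x\in\R,\quad\tau>0.
\]

\begin{lemma}[The identity]\label{lem:id}
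For all $x\in\R$ and $\tau>0$,
\begin{equation}\label{eq:id}
2s\,\partial_\tau V(x,\tau)=\int_\R\xi\,K_\tau(x-\xi)\dd\mu(\xi).
\end{equation}
\end{lemma}

\begin{proof}
This is \eqref{eq:profile} with $\varphi=K_\tau(x-\cdot)$. To justify that choice, use $\varphi\,\zeta(\cdot/R)$, where $\zeta\in C_{\rm c}^\infty(\R)$ equals $1$ near $0$, and let $R\to\infty$. The left side of \eqref{eq:profile} converges because $\varphi\in W^{2,1}(\R)$ and $\FL$ is bounded from $W^{2,1}(\R)$ to $L^1(\R)$. The right side converges because $\xi\varphi$ is bounded and $\mu$ is finite.
\end{proof}

\begin{lemma}[Absence of jumps]\label{lem:jumps}
$H$ is continuous in $\R\setminus\{0\}$, and $U$ is continuous in $\R$.
\end{lemma}

\begin{proof}
Since $U$ is bounded and nonincreasing, $W:=-\partial_xV=K_\tau*(-U')$ is nonnegative and $W(\cdot,1)$ is bounded. Let $0<r<1$. Integrating \eqref{eq:id} in $\tau$ and differentiating in $x$, we get
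\begin{equation}\label{eq:W}
2s\big(W(x,r^{2s})-W(x,1)\big)=\int_{r^{2s}}^1\int_\R\xi\,K_\tau'(x-\xi)\dd\mu(\xi)\dd\tau.
\end{equation}
By \eqref{eq:K}, $|K_\tau'(z)|\le C(\tau^{1/(2s)}+|z|)^{-2}$. Together with $|\xi|\le|x|+|x-\xi|$, this gives
\begin{equation}\label{eq:dom}
|\xi\,K_\tau'(x-\xi)|\le C\big(|x|\,\tau^{-1/s}+\tau^{-1/(2s)}\big),
\end{equation}
which also justifies the differentiation.

\smallskip
\noindent\textbf{1)} {\sl $H$ does not jump at $a\neq0$.} In \eqref{eq:W}, take $x=a+ra$, drop the nonnegative term $W(x,r^{2s})$, and substitute $\tau=r^{2s}\theta$. Since $r^2K_\tau'(rz)=K_\theta'(z)$, we obtain
\[
-Cr^{2-2s}\le\int_1^{r^{-2s}}\!\!\int_\R\xi\,K_\theta'\Big(a+\frac{a-\xi}{r}\Big)\dd\mu(\xi)\dd\theta.
\]
By \eqref{eq:dom} and $\tau\le1$, the integrand is at most $C_ar^2\tau^{-1/s}=C_a\theta^{-1/s}$ in modulus. This bound is integrable on $(1,\infty)$ because $s<1$. For $\xi\ne a$ the integrand tends to $0$ as $r\to0^+$. Dominated convergence gives
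\[
0\le\mu(\{a\})\int_1^\infty aK_\theta'(a)\dd\theta.
\]
As $aK_\theta'(a)<0$, we conclude that $\mu(\{a\})=0$. So $H$, and hence $U$, is continuous at $a$.

\smallskip
\noindent\textbf{2)} {\sl $U$ does not jump at $0$.} By the definition of $W$, and by \eqref{eq:W}--\eqref{eq:dom} with $x=0$,
\[
0\le K_1(0)\big(U(0^-)-U(0^+)\big)\le rW(0,r^{2s})\le Cr+C\int_{r^{2s}}^1r\tau^{-1/(2s)}\dd\tau.
\]
The last integrand is at most $1$ and tends to $0$ pointwise, so the right side vanishes as $r\to0^+$.
\end{proof}

\begin{proposition}[The origin lies in the water]\label{prop:pos}
$U(0)>0$.
\end{proposition}

\begin{proof}
By \eqref{eq:refl} and continuity, $U(0)\ge0$. Suppose that $U(0)=0$, so that $V(0,\tau)\to0$ as $\tau\to0^+$. The function $\xi K_\tau(\xi)$ equals $zK_1(z)$ with $z=\xi\tau^{-1/(2s)}$. It is therefore uniformly bounded, and it tends to $0$ for every $\xi\in\R$ as $\tau\to0^+$. By \eqref{eq:id} and dominated convergence, $\partial_\tau V(0,\tau)\to0$. Hence $V(0,\tau)=o(\tau)$.

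On the other hand, \eqref{eq:refl} and \eqref{eq:K} give, for $0<\tau\le1$,
\[
V(0,\tau)=\int_0^\infty K_\tau(\xi)\big(U(\xi)+U(-\xi)\big)\dd\xi
\ge c\,\tau\int_1^\infty\frac{U(\xi)+U(-\xi)}{\xi^{1+2s}}\dd\xi.
\]
The last integral is positive, because its numerator is nonnegative and tends to $P_1-P_2>0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{1)} {\sl Continuity and position of the interphases.} The function $U$ is continuous and nonincreasing, with $U(0)>0$ and $U(+\infty)=-P_2<0$. Its zero set is thus a compact interval $[\xiw,\xii]\subset(0,\infty)$. To the left of it $H=U+L>L$, and to the right $H=U<0$. In particular $H$ is continuous at $0$, and by Lemma \ref{lem:jumps} it is continuous in $\R$. It follows that $H(\xiw)=L$ and $H(\xii)=0$, so $\xiw<\xii$.

\smallskip
\noindent\textbf{2)} {\sl The mushy region.} Let $I=(\xiw,\xii)$ and take $\varphi\in C_{\rm c}^\infty(I)$ in \eqref{eq:profile}. Since $U=0$ in $I$, Fubini's theorem gives
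\begin{equation}\label{eq:F}
\xi H'(\xi)=F(\xi):=-2sc_s\int_{\R\setminus I}\frac{U(\eta)}{|\xi-\eta|^{1+2s}}\dd\eta\qquad\text{in }\mathcal D'(I).
\end{equation}
The function $F$ is smooth in $I$ and $0\notin I$, so $H\in C^\infty(I)$. For $\xi\in I$ and $\eta\notin\overline I$, the sign of $U(\eta)$ is that of $\xi-\eta$. Therefore
\begin{equation}\label{eq:Fprime}
F'(\xi)=2s(1+2s)c_s\int_{\R\setminus I}\frac{|U(\eta)|}{|\xi-\eta|^{2+2s}}\dd\eta>0.
\end{equation}
Thus $F=\xi H'$ is nonpositive and strictly increasing in an open interval, so it is negative. We conclude that $H'<0$ in $I$, which proves (c). It also shows that $H$ takes each of the values $L$ and $0$ only once, which completes (b).
\end{proof}

\begin{remark}
If the continuity of $U$ is quoted from \cite{AC}, as in \cite{DEV2}, then Lemma \ref{lem:jumps} is not needed for \cite[Theorem 5.7]{DEV2}. That result follows from Lemma \ref{lem:id}, Proposition \ref{prop:pos} and the two steps above, with the one-sided values $H(\xiw^-)=L$ and $H(\xii^+)=0$.
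\end{remark}

\section{Comments and open problems}\label{sec:comments}

\noindent$\bullet$ {\sl Smoothness does not extend to the closed interval.} The statement of \cite[Theorem 5.7(b)]{DEV2} names the interval $[\xiw,\xii]$ for both monotonicity and smoothness, while its proof treats smoothness in the interior. The interior reading is the only correct one, since $H''$ is unbounded as $\xi\to\xiw^+$. The one-phase analogue of this fact is in \cite{LV}.

Suppose that $H''$ stays bounded. Then so does $F'=H'+\xi H''$, and Fatou's lemma in \eqref{eq:Fprime} gives $\int|U(\eta)|\,|\eta-\xiw|^{-2-2s}\dd\eta<\infty$. Hence $U(\eta)|\eta-\xiw|^{-1-2s}$ is integrable and, by monotonicity, $U(\xiw-r)=O(r^{1+2s})$. Take $\varphi\in C_{\rm c}^\infty((-1,0))$ with integral $1$, and test \eqref{eq:profile} with $\varphi_r(\xi)=r^{-1}\varphi((\xi-\xiw)/r)$. For $\eta\ne\xiw$ we have
\[
|\FL\varphi_r(\eta)|\le C|\eta-\xiw|^{-1-2s},\qquad
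\lim_{r\to0^+}\FL\varphi_r(\eta)=-c_s|\eta-\xiw|^{-1-2s}.
\]
By dominated convergence and \eqref{eq:F}, the left side of \eqref{eq:profile} tends to $F(\xiw^+)$. This number is negative, because $F$ is negative and increasing in $I$. The right side is at most $Cr^{-1}\mu((\xiw-r,\xiw))=Cr^{-1}U(\xiw-r)$ in modulus, so it tends to $0$. This is a contradiction.

\smallskip
\noindent$\bullet$ {\sl Where jumps do occur.} Step 1) of Lemma \ref{lem:jumps} requires $s<1$ and $a\ne0$, and neither restriction can be removed. For the classical Laplacian the enthalpy jumps across a moving interphase. For $P_1=P_2$ it jumps at the origin, by \cite[Theorem 5.4]{DEV2}.

\smallskip
\noindent$\bullet$ {\sl Different conductivities.} Lemmas \ref{lem:id} and \ref{lem:jumps} use neither \eqref{eq:refl} nor the particular form of $\Phi$. So for $\Phi(h)=k_1\max\{h-L,0\}+k_2\min\{h,0\}$ with $k_1,k_2>0$, there is a mushy region unless $\xiw=\xii=0$. The reflection symmetry is lost when $k_1\ne k_2$, and we leave open the signs of the interphase points in that case.

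\end{document}
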